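# The supremum of an arbitrary Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give two-sided bounds, with absolute constants, for the distribution function of the supremum of every real Lévy process and every random walk, at every time and level. The bounds involve only one-dimensional marginals. They need no symmetry, scaling or moment assumption, and they remain valid in the large deviation regime. We also determine the mean exit time from an interval for every Lévy process, up to absolute constants and in terms of its characteristic exponent. Finally, we prove the conjecture of Bogdan, Grzywny and Ryznar on exit times of isotropic Lévy processes from balls.

## 1. Introduction and results

Let $X$ be a real Lévy process, not identically zero, with $X_0=0$ and $\mathbf E e^{i\xi X_t}=e^{-t\Psi(\xi)}$. Put
$$M_t=\sup_{s\le t}X_s,\qquad I_t=\inf_{s\le t}X_s,\qquad \tau_x=\inf\{t:X_t>x\}.$$
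Let $\kappa(q,\lambda)$ be the Laplace exponent of the ascending ladder process, normalised by $\kappa(1,0)=1$, and let $V$ be the renewal function of the ladder height process. Hats refer to $-X$. The first exit time from a set $D$ is $\zeta_D$. We write $f\asymp g$ if $cg\le f\le Cg$ with absolute constants $c,C>0$. A subscript lists any parameters on which they depend.

### Previous results

Kwaśnicki, Małecki and Ryznar [KMR] proved that
$$\mathbf P(M_t\le x)\ \text{ is comparable to }\ \min\{1,\kappa(1/t,0)V(x)\}\tag{1}$$
under an upper scaling condition on $\kappa(\cdot,0)$, with constants depending on that condition. They made (1) explicit for a class of symmetric processes. Explicit forms were later obtained for all symmetric processes other than compound Poisson ones [BGR], and for centred processes with lower scaling of order greater than one [G].

Estimate (1) is false in general, and outside its range the results depend on the regime. Besides the classical asymptotics under Spitzer's condition [GN], there are separate theories for processes with drift under subexponential or Cramér-type conditions [DS], for small drift [W], and for the Cauchy domain of attraction [Bg]. See the survey [AS]. I know of no earlier estimate that covers all processes.

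### The main theorem

Define
$$H(t,x)=\exp\Big(-\int_0^t \mathbf P(X_s>x)\,\frac{ds}{s}\Big),\qquad G(t,x)=\mathbf P(X_t\le x)\,H(t,x).$$
For a random walk, $t$ is an integer, the integral is replaced by $\sum_{k=1}^t\mathbf P(X_k>x)/k$, and $t/2$ means $\lfloor t/2\rfloor$.

**Theorem 1.** *There are absolute constants $c,C>0$ such that for every Lévy process and every random walk, all $t>0$ and all $x\ge0$,*
$$c\,G(t,x)\le \mathbf P(M_t\le x)\le C\,G(t/2,x).\tag{2}$$
*More precisely, if $\mathbf P(X_t\le x)>0$, then*
$$c\,G(t,x)\le \mathbf P(M_t\le x)\le C\,G(t,x)\,\Lambda(t,x),\qquad 
\Lambda(t,x)=\log\Big(e+\frac{\mathbf P(X_{t/2}\le x)}{\mathbf P(X_t\le x)}\Big).\tag{3}$$

Thus $\mathbf P(M_t\le x)\asymp_K G(t,x)$ whenever $\mathbf P(X_{t/2}\le x)\le K\,\mathbf P(X_t\le x)$. In all cases $\Lambda\le\log(e+1/G)$, so $\log \mathbf P(M_t\le x)\sim\log G(t,x)$ as $G\to0$, uniformly over all processes, times and levels.

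The factor $\Lambda$ can be neither removed from the upper bound nor added to the lower bound. In both of the following examples $H\asymp1/t$ and $\Lambda\asymp t$ for $t\ge1$.

* For the standard Poisson process and $x=1/2$, we have $\mathbf P(M_t\le x)=\mathbf P(X_t\le x)=e^{-t}$. The upper bound is attained.
* For Brownian motion with unit drift and $x=1$, we have $\mathbf P(M_t\le x)\asymp t^{-3/2}e^{-t/2}$ and $\mathbf P(X_t\le x)\asymp t^{-1/2}e^{-t/2}$. The lower bound is attained.

The factor $H$ can be read off from the characteristic exponent. Put
$$A(t,x)=\frac{\mathbf E[\tau_x\wedge t]}{t},\qquad \Psi^*(\lambda)=\sup_{|\xi|\le\lambda}|\Psi(\xi)|.$$

**Theorem 2.** *For every Lévy process and random walk, $A(t,x)\asymp H(t,x)$ for $t>0$, $x\ge0$. For every Lévy process and $t,x>0$,*
$$H(t,x)\asymp\min\{1,\kappa(1/t,0)V(x)\}\asymp
\frac{1}{\sqrt{1+t\Psi^*(1/x)}}\exp\Big(\frac1\pi\int_{0+}^{1/x}\arg(1+t\Psi(\xi))\frac{d\xi}{\xi}\Big).\tag{4}$$
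*The integral converges as an improper integral.*

Since $\rho\log(e+1/\rho)$ is bounded on $(0,1]$ and tends to $0$ as $\rho\to0$, Theorems 1 and 2 give the exact range of validity of the estimate of [KMR]: *(1) holds uniformly on a set of pairs $(t,x)$ if and only if $\mathbf P(X_t\le x)$ is bounded away from zero on that set.*

### Intervals

Two-sided estimates of the mean exit time from an interval, for all starting points, were known for symmetric processes [GR] and for centred processes with lower scaling of order greater than one [G]. The upper bound in (7) below is also in [G].

**Theorem 3.** *Let $X$ be any Lévy process, let $T$ be an independent exponential time, and let $a,b>0$. Then*
$$\frac18\le\frac{\mathbf P(M_T\le a,\ I_T\ge-b)}{\mathbf P(M_T\le a)\,\mathbf P(I_T\ge -b)}\le2,\tag{5}$$
$$\mathbf E\zeta_{[-b,a]}\asymp\frac1{\sqrt{\Psi^*(1/a)\Psi^*(1/b)}}\exp\Big(\frac1\pi\int_{1/b}^{1/a}\arg\Psi(\xi)\frac{d\xi}\xi\Big).\tag{6}$$
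*If $X$ is not compound Poisson, then*
$$\tfrac18V(a)\hat V(b)\le\mathbf E\zeta_{[-b,a]}\le2V(a)\hat V(b).\tag{7}$$

### Isotropic processes

Let $X$ be a nonzero isotropic Lévy process in $\mathbb R^d$, $d\ge2$, with exponent $\sigma^2|\xi|^2+\int(1-\cos\xi\cdot z)\,\nu(dz)$. Its Pruitt function is
$$h(r)=\frac{\sigma^2d}{r^2}+\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(dz).$$
An open set $D\ne\mathbb R^d$ is $C^{1,1}$ at scale $R$ if it has inner and outer tangent balls of radius $R$ at every boundary point. Put $\delta_D(x)=\operatorname{dist}(x,D^c)$.

**Theorem 4.** *For every such process, all $R>0$ and $|x|<R$,*
$$\mathbf E^x\zeta_{B(0,R)}\asymp_d\frac1{\sqrt{h(R)\,h(R-|x|)}}.\tag{8}$$
*If $D$ is $C^{1,1}$ at scale $R$, then*
$$\mathbf P^x(\zeta_D>t)\asymp_d\frac1{\sqrt{1+t\,h(\delta_D(x))}},\qquad x\in D,\quad 0<t\le1/h(R).\tag{9}$$

Bogdan, Grzywny and Ryznar [BGR] proved the upper bound in (8). They proved the lower bound for unimodal processes under a Harnack-type condition on $V'$, with a constant depending in general on $X$ and $R$. They conjectured [BGR, Section 1] that it holds for all isotropic processes with a constant depending only on $d$. Theorem 4 proves this conjecture. They obtained (9) under further scaling assumptions; see also [CKK].

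### Methods

The lower bound in Theorem 1 combines a rearrangement of ladder excursions, in the tradition of Sparre Andersen and Feller [F, Ch. XII], with Harris's inequality. Correlation inequalities were used for first passage times in [DSW]. The upper bound uses Khasminskii's argument for exponential tails of occupation times. Theorem 2 is a uniform Tauberian reading of the classical Spitzer and Baxter–Donsker formulas; compare [BD, GOT]. For Theorem 4 we compare $|X|$ with a non-symmetric real Lévy process, which avoids any need for regularity of $V$.

## 2. The lower bound

In Sections 2 and 3, $S_k=z_1+\dots+z_k$ is a random walk, $M_k=\max_{0\le j\le k}S_j$, and $\rho=\mathbf P(S_n\le x)$.

A *word* is a finite sequence of reals, and $s(\alpha)$ denotes the sum of the word $\alpha$. Prefixes include the empty word. We call a word

* *rising* if its sum strictly exceeds the sum of each proper prefix;
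* *low* if all its prefix sums are at most $0$;
* a *step* if its sum is positive and all its proper prefix sums are at most $0$.

The empty word is both rising and low. Cutting at the first maximum shows that every word is uniquely a rising word followed by a low word. Likewise, a nonempty word is rising if and only if it is a rising word followed by a step, and this factorisation is unique.

**Proposition 5.** *For $n\ge1$ and $x\ge0$, we have $\mathbf P(M_n\le x)\ge\frac15\rho\,A(n,x)$.*

*Proof.* By right-continuity we may assume $x>0$. Define
$$\Gamma=\sum_{k=1}^n x\wedge(M_k-M_{k-1}),\qquad 
\Gamma^*=\sum_{k=1}^n x\wedge\Big(\min_{1\le i\le k}(S_n-S_{n-i})\Big)^+ .$$
Let $\Gamma_0$ be the part of the sum $\Gamma$ over those $k$ with $M_{k-1}\le x$. We record three facts.

* On $\{M_n>x\}$ we have $\Gamma_0\ge x$, by subadditivity of $y\mapsto x\wedge y$.
* $\mathbf E\Gamma^*=\mathbf E\Gamma$, because $M_k-M_{k-1}=(\min_{1\le i\le k}(S_k-S_{k-i}))^+$.
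* $\Gamma^*$ is a nondecreasing function of each increment $z_i$.

*Rearrangement.* Put $f(\alpha,\beta,\gamma,\omega)=x\wedge s(\beta)$ if $\alpha$ and $\gamma$ are rising, $\beta$ is a step, $\omega$ is low and $s(\alpha)\le x$. Put $f=0$ otherwise. For the word $z=(z_1,\dots,z_n)$,
$$\Gamma_0=\sum_{z=\alpha\beta\gamma\omega}f(\alpha,\beta,\gamma,\omega).$$
Indeed, a time $k$ with $M_k>M_{k-1}$ corresponds to the prefix $\alpha\beta$ of length $k$, with $s(\alpha)=M_{k-1}$ and $s(\beta)=M_k-M_{k-1}$. The rest of the word factors uniquely as $\gamma\omega$.

For fixed lengths of the four blocks, permuting the blocks preserves both the law of $z$ and the value of $S_n$. Hence
$$\mathbf E[\Gamma_0;S_n\le x]=\mathbf E\Big[\sum_{z=\alpha\omega\gamma\beta}f(\alpha,\beta,\gamma,\omega);\ S_n\le x\Big].$$

Consider a nonzero term on the right. Along $\alpha\omega$ the walk is at most $s(\alpha)\le x$. Along the rising word $\gamma\beta$ it is at most $S_n\le x$. Thus $M_n\le x$.

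Moreover, the length $k$ of $\gamma\beta$ determines the whole factorisation, and $s(\beta)=\min_{1\le i\le k}(S_n-S_{n-i})$. So the sum is at most $\Gamma^*$. Therefore
$$x\,\mathbf P(S_n\le x<M_n)\le\mathbf E[\Gamma^*;M_n\le x]\le\mathbf E\Gamma\cdot\mathbf P(M_n\le x).\tag{10}$$
The last step is Harris's inequality: a nondecreasing and a nonincreasing function of independent real variables have nonpositive covariance.

*The mean of $\Gamma$.* Let $T_0=0$ and
$$T_{j+1}=\min\{k>T_j:S_k-S_{T_j}>x\}\wedge(T_j+n).$$
The increments of $(T_j)$ are independent copies of $\tau_x\wedge n$. Let $N=\min\{j:T_j\ge n\}$. Then $T_N\le2n$, so Wald's identity gives $\mathbf EN\le2/A(n,x)$.

The indices $T_j<k<T_{j+1}$ contribute at most $x$ to $\Gamma$ in total, and the index $T_{j+1}$ contributes at most $x$. Hence $\Gamma\le2xN$. By (10) and $A\le1$,
$$\rho\le\Big(1+\frac4{A(n,x)}\Big)\mathbf P(M_n\le x)\le\frac{5\,\mathbf P(M_n\le x)}{A(n,x)}.\qquad\square$$

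## 3. The upper bound

Fix $x\ge0$ and $1\le m\le n$. Put
$$J=\{n-m+1,\dots,n\},\qquad\rho^*=\mathbf P(S_r\le x\text{ for some }r\in J)\ge\rho .$$

**Proposition 6.** *If $\rho>0$, then $\mathbf P(M_n\le x)\le A(m,x)\,\rho\,\big(1+\log(\rho^*/\rho)\big)$.*

*Proof.* Let $W_r=S_r-\min_{j\le r}S_j$ and $L=\#\{r\in J:W_r\le x\}$. Reversing the first $r$ increments shows that $(M_r,S_n)$ and $(W_r,S_n)$ have the same law. Hence $\mathbf P(M_n\le x)\le\mathbf P(W_r\le x,S_n\le x)$. Summing over $r\in J$, we get, for every $\lambda\ge0$,
$$m\,\mathbf P(M_n\le x)\le\mathbf E[L;S_n\le x]\le\lambda\rho+g(\lambda),\qquad g(\lambda)=\mathbf E(L-\lambda)^+.\tag{11}$$

Put $\ell=\sum_{i=0}^{m-1}\mathbf P(M_i\le x)=mA(m,x)$. The event $\{L>\lambda\}$ says that the $(\lfloor\lambda\rfloor+1)$-st visit counted by $L$ occurs. After that stopping time, $W$ dominates the reflected walk built from the subsequent increments and started at $0$. So the conditional expected number of visits from then on, including this one, is at most $\ell$. It follows that
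$$g(\lambda)\le\ell\,\mathbf P(L>\lambda).$$

Since $g'(\lambda)=-\mathbf P(L>\lambda)$ almost everywhere, $g(\lambda)\le g(0)e^{-\lambda/\ell}$. Also $g(0)\le\ell\,\mathbf P(L>0)\le\ell\rho^*$, because $S_r\le W_r$. Now take $\lambda=\ell\log(\rho^*/\rho)$ in (11). $\square$

**Lemma 7.** *If $m=\lceil n/4\rceil$ and $k=\lfloor n/2\rfloor$, then $\rho^*\le216\,\mathbf P(S_k\le x)$.*

*Proof.* The case $n=1$ is trivial. For $n\ge2$ and $r\in J$ we have $1/3\le k/r\le2/3$.

We first use the fourth moment method. Take reals $a_1,\dots,a_r$ with sum zero and $v=r^{-1}\sum a_i^2>0$. Let $\Sigma$ be the sum over a uniformly random $k$-element subset. Then
$$\mathbf E\Sigma=0,\qquad \mathbf E\Sigma^2=kv\,\frac{r-k}{r-1}\ge \frac{kv}3.$$
By [Ho, Theorem 4], $\mathbf E\Sigma^4$ is at most its value for sampling with replacement. Since $r^{-1}\sum a_i^4\le rv^2$, this gives
$$\mathbf E\Sigma^4\le krv^2+3k^2v^2\le6k^2v^2.$$
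The inequalities of Hölder and Cauchy–Schwarz give
$$(\mathbf E\Sigma^2)^3\le(\mathbf E|\Sigma|)^2\,\mathbf E\Sigma^4=4(\mathbf E\Sigma^-)^2\,\mathbf E\Sigma^4\le4\,\mathbf P(\Sigma<0)\,\mathbf E\Sigma^2\,\mathbf E\Sigma^4 .$$
Thus $\mathbf P(\Sigma\le0)\ge1/216$. This also holds when $v=0$.

For $r\in J$ let $B_r=\{S_r\le x,\ S_j>x\text{ for }r<j\le n\}$. These events are disjoint and their probabilities sum to $\rho^*$. Each $B_r$ is invariant under permutations of $z_1,\dots,z_r$. Applying the bound above to $a_i=z_i-S_r/r$ gives
$$\mathbf P\big(B_r,\ S_k\le\tfrac kr S_r\big)\ge\mathbf P(B_r)/216.$$
On the event on the left, $S_k\le x$ because $x\ge0$. Sum over $r$. $\square$

**Proof of Theorem 1.** Write $\rho=\mathbf P(X_t\le x)$ and $\rho'=\mathbf P(X_{t/2}\le x)$. If $\rho=0$ there is nothing to prove. For $m=\lceil n/4\rceil$ we have $A(m,x)\le4A(n,x)$. So for random walks the last three results give
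$$\tfrac15\rho\,A(t,x)\le\mathbf P(M_t\le x)\le4\rho\,A(t,x)\Big(1+\log\frac{216\rho'}\rho\Big).\tag{12}$$

For a Lévy process, apply (12) to $S_k=X_{kt/n}$ with $n=2^j$. The numbers $\rho$ and $\rho'$ do not depend on $j\ge1$. By right-continuity of paths, the discrete maxima increase to $M_t$, and the rescaled discrete passage times decrease to $\tau_x$. Hence (12) holds for $X$.

The relation $A\asymp H$, proved independently in Section 4, now gives (3). Estimate (2) follows from (12), $1+\log y\le y$ and $H(t,x)\le H(t/2,x)$. $\square$

Taking $m=n$ in Proposition 6 instead gives a ballot inequality with explicit constants, valid for all Lévy processes and random walks:
$$\frac15\le\frac{\mathbf P(M_t\le x\mid X_t\le x)}{\mathbf E[\tau_x\wedge t]/t}\le1+\log\frac1{\mathbf P(X_t\le x)}.$$

## 4. Proof of Theorem 2

Let $T$ be an independent exponential time of mean $t$. For walks, $M_T$ means $M_{\lfloor T\rfloor}$. Put
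$$Q(x)=\mathbf P(M_T\le x)=\mathbf E[1-e^{-\tau_x/t}]\asymp A(t,x).$$
The strong Markov property gives $1-Q(x+y)\ge(1-Q(x))(1-Q(y))$, so $Q$ is subadditive.

On $\mathbb R\setminus\{0\}$ define
$$\mu(dy)=\int_0^\infty e^{-s/t}\,\mathbf P(X_s\in dy)\,\frac{ds}s,$$
with the corresponding sum for walks. The Spitzer–Rogozin identity ([F, Ch. XVIII], [Be, Ch. VI]) states that
$$\mathbf Ee^{-\lambda M_T}=e^{-\phi(\lambda)},\qquad\phi(\lambda)=\int_{(0,\infty)}(1-e^{-\lambda y})\,\mu(dy).$$
Applied to $X$ and $-X$, it shows that $\int(1\wedge|y|)\,\mu(dy)<\infty$.

**Step 1: $A\asymp H$.** We have $e^{-\phi(\lambda)}=\int_0^\infty e^{-u}Q(u/\lambda)\,du$. Monotonicity and subadditivity of $Q$ give, for $x>0$,
$$e^{-\phi(1/x)}\asymp Q(x),\qquad\phi(2/x)-\phi(1/x)\le\log2 .$$
For $y>0$,
$$|1-e^{-y/x}-\mathbf 1_{\{y>x\}}|\le e\,(e^{-y/x}-e^{-2y/x}).$$
Integrating against $\mu$ gives $|\phi(1/x)-\mu((x,\infty))|\le e\log2$.

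Finally, $|\mu((x,\infty))+\log H(t,x)|\le1$. This is because $\int_0^t(1-e^{-s/t})\,ds/s$ and $\int_t^\infty e^{-s/t}\,ds/s$ are at most $1$, as are the corresponding sums. Hence
$$A(t,x)\asymp Q(x)\asymp e^{-\phi(1/x)}\asymp H(t,x).\tag{13}$$
Letting $x\downarrow0$ gives $A(t,0)\asymp H(t,0)$.

**Step 2: the ladder form.** From now on $X$ is a Lévy process. With $q=1/t$, Fristedt's formula [Be, Corollary VI.10] gives $e^{\phi(\lambda)}=\kappa(q,\lambda)/\kappa(q,0)$.

Since $\kappa$ is the Laplace exponent of a possibly killed bivariate subordinator, $\kappa(q,\lambda)$ lies between the maximum and the sum of $\kappa(q,0)$ and $\kappa(0,\lambda)$. Also, as $V$ is monotone and subadditive,
$$\frac1{\kappa(0,1/x)}=\int_0^\infty e^{-u}V(ux)\,du\asymp V(x).$$
Together with (13), this proves the first relation in (4).

**Step 3: the Fourier form.** Frullani's integral gives
$$\log(1+t\Psi(\xi))=\int(1-e^{i\xi y})\,\mu(dy)=\phi(-i\xi)+\hat\phi(i\xi).\tag{14}$$
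We integrate against $\mu$ the elementary identities
$$1-e^{-\lambda|y|}=\frac2\pi\int_0^\infty\frac{\lambda(1-\cos\xi y)}{\lambda^2+\xi^2}d\xi,\qquad
\operatorname{sgn}(y)(1-e^{-\lambda|y|})=\frac2\pi\int_0^\infty\frac{\lambda^2\sin\xi y}{\xi(\lambda^2+\xi^2)}d\xi .$$

For the first, Tonelli's theorem applies. For the second, the integral over $(\varepsilon,\infty)$ is bounded by $C(1\wedge\lambda|y|)$ uniformly in $\varepsilon$, by $|\sin u|\le|u|$ and the second mean value theorem. So we may use Fubini's theorem on $(\varepsilon,\infty)$ and then dominated convergence. With $\theta(\xi)=\arg(1+t\Psi(\xi))\in[-\pi/2,\pi/2]$, we obtain
$$\phi(\lambda)+\hat\phi(\lambda)=\frac2\pi\int_0^\infty\frac{\lambda\log|1+t\Psi(\xi)|}{\lambda^2+\xi^2}\,d\xi,\tag{15}$$
$$\phi(\lambda)-\hat\phi(\lambda)=-\frac2\pi\int_{0+}^\infty\frac{\lambda^2\theta(\xi)}{\lambda^2+\xi^2}\frac{d\xi}\xi=-\frac2\pi\int_{0+}^\lambda\theta(\xi)\frac{d\xi}\xi+O(1).\tag{16}$$
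The $O(1)$ term is at most $\log2$ in absolute value.

The function $\sqrt{|\Psi|}$ is subadditive [BF, §7], so $|\Psi(\xi)|\le(1+\xi/\lambda)^2\Psi^*(\lambda)$ for $\xi>0$. Hence (15) gives
$$e^{\phi(\lambda)+\hat\phi(\lambda)}\le C(1+t\Psi^*(\lambda)).$$

Conversely, $e^\phi$ and $e^{\hat\phi}$ are Bernstein functions, by Step 2. Every Bernstein function $F$ satisfies $|F(i\xi)|\le3F(|\xi|)$, because $|1-e^{iu}|\le3(1-e^{-|u|})$. So (14) gives, for $|\xi|\le\lambda$,
$$\max\{1,t|\Psi(\xi)|\}\le|1+t\Psi(\xi)|\le9e^{\phi(\lambda)+\hat\phi(\lambda)}.$$
Thus $\phi(\lambda)+\hat\phi(\lambda)=\log(1+t\Psi^*(\lambda))+O(1)$. Add (16), put $\lambda=1/x$, and use (13). $\square$

## 5. Proof of Theorem 3

By reflection we may assume $a\le b$. First consider a walk $S$ with atomless increments, stopped at an independent geometric time $N\ge0$. Put $Q(a)=\mathbf P(M_N\le a)$, and let $\hat Q$ be the same function for $-S$. Both are subadditive.

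Let $g$ be the time of the maximum on $[0,N]$. We use the classical Wiener–Hopf decomposition: the increment words before and after $g$ are independent, and the second word, read backwards, has the law of the word before the minimum. This follows from the unique factorisation in Section 2, since the geometric weight is multiplicative in the length.

If the walk stays in $[-b,a]$, then $M_N\le a$ and $M_N-S_N\le2b$. This has probability $Q(a)\hat Q(2b)\le2Q(a)\hat Q(b)$, which is the upper bound in (5).

For the lower bound, let $\Delta=\max_{k\le g}(M_k-S_k)$. We claim that
$$\mathbf P(M_N\le a,\ \Delta\le b)\ge\tfrac12Q(a)\qquad(a\le b).\tag{17}$$
Let $\eta=\min\{k:M_k-S_k>b\}$ and $B=\{\eta\le N,\ M_\eta\le a\}$.

* On $\{M_N\le a,\Delta>b\}$, the event $B$ occurs and the walk exceeds $M_\eta\ge0$ by time $N$. After the first such time it rises by at most $a$. So this event has probability at most $\mathbf P(B)Q(a)$.
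* If $B$ occurs and the walk stays at most $S_\eta+b$ on $[\eta,N]$, then $g<\eta$. So $\mathbf P(M_N\le a,\Delta\le b)\ge\mathbf P(B)Q(b)$.

Since $Q(b)\ge Q(a)$, the claim follows.

On the event in (17), the walk lies in $[-b,a]$ up to time $g$. Now apply (17) to $-S$ with both parameters equal to $b/2$. With probability at least $\frac12\hat Q(b/2)\ge\frac14\hat Q(b)$, the path before the minimum lies in $[-b/2,b/2]$. Hence, with at least this probability and independently of the first event, the path after $g$ has oscillation at most $b$. On both events the whole path lies in $[-b,a]$. This proves (5) for the walk.

For a Lévy process, take $S_k=X_{k\varepsilon}+\varepsilon \beta_{k\varepsilon}$ and $N=\lfloor T/\varepsilon\rfloor$, where $\beta$ is an independent Brownian motion. As $\varepsilon\to0$, the maximum and minimum converge almost surely to $M_T$ and $I_T$. This gives (5) at continuity points, and then everywhere by right-continuity in $(a,b)$.

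Finally, let $t=\mathbf ET\to\infty$. Then $t\,\mathbf P(M_T\le a,I_T\ge-b)\uparrow\mathbf E\zeta_{[-b,a]}$. Formula (6) follows from (5), (13), and (4) applied to $X$ and $-X$. Here we use dominated convergence and the fact that the zeros of $\Psi$ are isolated.

For (7), use $\mathbf P(M_T\le a)=\kappa(q,0)V^q(a)$, where $q=1/t$ and $V^q\uparrow V$ as $q\downarrow0$ [Be, (VI.8)]. Combine this with its dual and with $\kappa(q,0)\hat\kappa(q,0)=q$. $\square$

## 6. Proof of Theorem 4

In this section constants depend only on $d$. By rescaling space and time we may assume $R=1$ and $h(1)=1$, so that $t\le1$. We use the obvious bound $h(r/K)\le K^2h(r)$ for $K\ge1$, and Pruitt's estimates [P]:
$$\mathbf P\Big(\sup_{s\le t}|X_s|>r\Big)\le Cth(r),\qquad\mathbf E\zeta_{B(0,r)}\le \frac C{h(r)}.\tag{18}$$

Let $[X]_t=2\sigma^2d\,t+\sum_{s\le t}|\Delta X_s|^2$ be the total quadratic variation, and let $X^1$ be the first coordinate. Define the real Lévy process
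$$Y=X^1+[X].$$
For $n=2^l$, let $Z_k=X_{kt/n}-X_{(k-1)t/n}$. The standard approximation of quadratic variation [Pr, Theorem II.22] gives, as $l\to\infty$,
$$\max_{k\le n}\Big|\sum_{i\le k}(Z_i^1+|Z_i|^2)-Y_{kt/n}\Big|\to0\quad\text{in probability}.\tag{19}$$

**Lemma 8.** *For $0<t\le1$ and $0<\delta\le1$,*
$$\mathbf P\Big(\sup_{s\le t}Y_s\le\delta\Big)\ge\frac c{\sqrt{1+th(\delta)}},\qquad
\mathbf P\Big(\inf_{s\le t}Y_s\ge-\delta\Big)\le\frac C{\sqrt{1+th(\delta)}}.$$

*Proof.* Let $\Theta$ be the first coordinate of a uniform unit vector, and put $j(u)=\mathbf E\cos u\Theta$. Since $d\ge2$, this normalised Bessel function satisfies, for $u>0$,
$$1-j(u)\le u^2/2,\qquad|j(u)|\le Cu^{-1/2},\qquad1-|j(u)|\ge c(1\wedge u^2).$$
The exponent of $Y$ is
$$\Psi_Y(\xi)=\sigma^2\xi^2-2i\sigma^2d\,\xi+\int\big(1-e^{i\xi|z|^2}j(\xi|z|)\big)\nu(dz).$$
Therefore, for $\xi>0$,
$$\operatorname{Re}\Psi_Y(\xi)\ge c\,h(1/\xi),\qquad|\Psi_Y(\xi)|\le C\,h\big(1/(\xi\vee1)\big).$$
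In particular $\Psi_Y^*(1/\delta)\asymp_dh(\delta)$.

For $\xi\ge1$, the quantity $|\sin(\xi r^2)j(\xi r)|$ is at most $\xi^{-1}(\xi r)^2$. It is also at most $C(\xi r^2)^{1/4}(\xi r)^{-1/2}=C\xi^{-1/4}$. Hence $|\operatorname{Im}\Psi_Y(\xi)|\le C\xi^{-1/4}h(1/\xi)$, and so
$$|\arg(1+t\Psi_Y(\xi))|\le C\xi^{-1/4},\qquad\xi\ge1.$$

The part of the integral in (4) over $(1,1/\delta)$ is therefore bounded. So is the part over $(0,1)$: apply (4) at $x=1$ to both $Y$ and $-Y$, and use $H\le1$ and $t\Psi_Y^*(1)\le C$. We conclude that
$$H_Y(t,\delta)\asymp_dH_{-Y}(t,\delta)\asymp_d(1+th(\delta))^{-1/2}.$$
The second assertion follows, since $\mathbf P(M_t\le x)\le A(t,x)\asymp H(t,x)$ for every process. By Theorem 1, the first assertion follows once we show that $\mathbf P(Y_t\le0)\ge c$.

Let $U=\sum_{k\le n}|Z_k|^2$ and $\Sigma=\sum_{k\le n}Z_k^1$. Given the norms $|Z_k|$, the variable $\Sigma$ is symmetric, with variance $U/d$ and fourth moment at most $3(U/d)^2$. By the Paley–Zygmund inequality, $\Sigma\le-\frac12\sqrt{U/d}$ with conditional probability at least $3/32$. If also $U<1/(4d)$, then $\Sigma+U\le0$.

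Now $\mathbf E(1\wedge[X]_t)\le2t$, so $\mathbf P([X]_t<1/(4d))\ge1/2$ for $t\le1/(16d)$. Letting $n\to\infty$ gives $\mathbf P(Y_t\le0)\ge3/64$ for such $t$. By independence of increments, $\mathbf P(Y_t\le0)\ge(3/64)^{16d}$ for all $t\le1$. $\square$

**The radial comparison.** Put $w_k=x+X_{kt/n}$ and $u_k=w_k/|w_k|$, with $u_k$ a fixed unit vector if $w_k=0$. Define
$$\tilde Y_k=\sum_{i\le k}(u_{i-1}\cdot Z_i+|Z_i|^2).$$
By isotropy, $\tilde Y$ has the same law as the random walk in (19). So its maximum and minimum over $k\le n$ converge in law to those of $Y$ over $[0,t]$.

The inequality $|w+z|\le(|w+z|^2+|w|^2)/(2|w|)$ shows that
$$|w_k|-|w_{k-1}|\le\tilde Y_k-\tilde Y_{k-1}\qquad\text{whenever }|w_{k-1}|\ge\tfrac12.\tag{20}$$

**Upper bound in (9).** Let $\delta=\delta_D(x)$. If $\delta>1$, then $th(\delta)\le1$ and the bound is trivial. Otherwise, place the origin at the centre of the outer ball at a boundary point nearest to $x$. Then $|x|\le1+\delta$.

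On $\{\zeta_D>t\}$ we have $|w_k|\ge1$ for all $k\le n$, so (20) gives $\min_k\tilde Y_k\ge-\delta$. Let $n\to\infty$ and apply Lemma 8.

**Lower bound in (9).** We first show that
$$p:=\mathbf P\Big(\sup_{s\le1}|X_s|\le\tfrac14\Big)\ge c.$$
By (18), there is an integer $N=N(d)$ such that $\sup_{s\le1/N}|X_s|\le1/8$ with probability at least $1/2$. Require this of the increment process on each of $N$ consecutive time intervals. Require also that the total increment $v$ over the interval satisfies $v\cdot w\le-\frac12|v||w|$, where $w$ is the position at its start.

By isotropy, each interval meets both requirements with conditional probability at least $c$. The second requirement gives $|w+v|\le\max\{|w|,|v|\}$. So the position has norm at most $1/8$ at the endpoints of the intervals, and at most $1/4$ throughout. This proves $p\ge c$.

Now put $\delta=\delta_D(x)\wedge1$. There is a unit ball in $D$ in which $x$ has distance $\delta$ from the boundary: either the inner ball at a nearest boundary point, or $B(x,1)$. Place the origin at its centre, so that $|x|=1-\delta$.

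Let $\eta$ be the first $k$ with $|w_k|<1/2$. If $\max_k\tilde Y_k<\delta/2$, then (20) gives $|w_k|\le1-\delta/2$ for all $k\le\eta\wedge n$. Given the path up to time $\eta<n$, the remaining positions have norm at most $3/4$ with probability at least $p$. Hence
$$\mathbf P\Big(\max_{k\le n}|w_k|\le1-\frac\delta4\Big)\ge p\,\mathbf P\Big(\max_{k\le n}\tilde Y_k<\frac\delta2\Big).$$
Letting $n\to\infty$ and using Lemma 8, we get
$$\mathbf P^x(\zeta_D>t)\ge p\,\mathbf P\Big(\sup_{s\le t}Y_s\le\frac\delta4\Big)\ge\frac c{\sqrt{1+th(\delta)}}.$$
If $\delta_D(x)>1$, the right side is bounded below by a constant, as required. This proves (9).

**Proof of (8).** Let $D=B(0,1)$ and $\delta=1-|x|$, so that $h(\delta)\ge1$. By (9),
$$\mathbf E^x\zeta_D\ge\mathbf P^x(\zeta_D>1)\ge c\,h(\delta)^{-1/2}.$$
By the Markov property, (9) and (18),
$$\mathbf E^x\zeta_D\le\int_0^1\mathbf P^x(\zeta_D>t)\,dt+\mathbf P^x(\zeta_D>1)\sup_{y\in D}\mathbf E^y\zeta_D\le C\,h(\delta)^{-1/2}.\qquad\square$$

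## References

[AS] F. Aurzada, T. Simon, *Persistence probabilities and exponents*, in Lévy Matters V, Springer, 2015; arXiv:1203.6554.

[BD] G. Baxter, M. D. Donsker, *On the distribution of the supremum functional for processes with stationary independent increments*, Trans. Amer. Math. Soc. 85 (1957).

[Be] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[BF] C. Berg, G. Forst, *Potential Theory on Locally Compact Abelian Groups*, Springer, 1975.

[Bg] Q. Berger, *Notes on random walks in the Cauchy domain of attraction*, arXiv:1706.07924.

[BGR] K. Bogdan, T. Grzywny, M. Ryznar, *Barriers, exit time and survival probability for unimodal Lévy processes*, Probab. Theory Related Fields 162 (2015); arXiv:1307.0270.

[CKK] S. Cho, J. Kang, P. Kim, *Estimates of Dirichlet heat kernels for unimodal Lévy processes with low intensity of small jumps*, arXiv:1901.08745.

[DS] D. Denisov, V. Shneer, *Asymptotics for first-passage times of Lévy processes and random walks*, arXiv:0712.0728.

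[DSW] D. Denisov, A. Sakhanenko, V. Wachtel, *First-passage times for random walks with nonidentically distributed increments*, Ann. Probab. 46 (2018).

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[G] T. Grzywny, *First exit times from a bounded interval for Lévy processes*, arXiv:1911.05022.

[GN] P. Greenwood, A. A. Novikov, *One-sided boundary crossing for processes with independent increments*, Teor. Veroyatnost. i Primenen. 31 (1986).

[GOT] P. Greenwood, E. Omey, J. L. Teugels, *Harmonic renewal measures*, Z. Wahrsch. Verw. Gebiete 59 (1982).

[GR] T. Grzywny, M. Ryznar, *Potential theory of one-dimensional geometric stable processes*, arXiv:1107.0745.

[Ho] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963).

[KMR] M. Kwaśnicki, J. Małecki, M. Ryznar, *Suprema of Lévy processes*, Ann. Probab. 41 (2013), 2047–2065.

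[P] W. E. Pruitt, *The growth of random walks and Lévy processes*, Ann. Probab. 9 (1981).

[Pr] P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2004.

[W] V. Wachtel, *Transition phenomena for ladder epochs of random walks with small negative drift*, arXiv:0905.1186.
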